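\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{{\mathcal{H}_\mu}}
\newcommand{\cV}{{\mathcal{V}_\mu}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dmu}{\,\diff\mu}
\newcommand{\supp}{{\mathrm{supp}\,\mu}}
\newcommand{\bess}{\beta_{\mathrm{ess}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ep}{\varepsilon}
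\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Exact coupling and sharp asymptotic log-Harnack inequality\\ for stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Harnack inequalities for stochastic Volterra integral equations (SVIEs) with completely monotone kernels and non-degenerate multiplicative noise, without any decay assumption on the kernel. For the Markovian lift, we obtain an asymptotic log-Harnack inequality whose remainder vanishes at large times for every kernel in Hamaguchi's framework, including the fractional kernel. The optimal exponential rate of the remainder is identified as the smallest accumulation point of the support of the Bernstein measure. The solution of the SVIE itself satisfies a log-Harnack inequality with no remainder on the path space over $[T,\infty)$, for every $T>0$, and also a power Harnack inequality if the diffusion coefficient is bounded. The drift may be discontinuous. The proofs rest on a coupling in which two solutions of the SVIE coincide from time $T$ on.
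\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra integral equation; Markovian lift; asymptotic log-Harnack inequality; fractional kernel; coupling by change of measure.

\section{Introduction}

This paper is concerned with the stochastic Volterra integral equation (SVIE)
\begin{equation}\label{SVIE}
X_t=x(t)+\int_0^tK(t-s)b(X_s)\,\diff s+\int_0^tK(t-s)\sigma(X_s)\,\diff W_s,\quad t>0,
\end{equation}
in $\bR^n$, driven by a $d$-dimensional Brownian motion $W$. The kernel is completely monotone, so that $K(t)=\int_{[0,\infty)}e^{-\theta t}\mu(\diff\theta)$ for a Radon measure $\mu$. The basic examples are $K(t)=e^{-\beta t}t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(\frac12,1)$, for which $\supp=[\beta,\infty)$. This is the fractional kernel if $\beta=0$ and the Gamma kernel if $\beta>0$.

Write $\mu[y]=\int y\dmu$. Building on Carmona and Coutin \cite{CaCo98}, Hamaguchi \cite{Ha24} showed that for $x(t)=\mu[e^{-\cdot t}y]$ the solution of \eqref{SVIE} is $X_t=\mu[Y_t]$, where $Y$ solves the stochastic evolution equation (SEE)
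\begin{equation}\label{SEE}
\diff Y_t(\theta)=-\theta Y_t(\theta)\,\diff t+b(\mu[Y_t])\,\diff t+\sigma(\mu[Y_t])\,\diff W_t,\qquad Y_0=y,
\end{equation}
and is a Markov process on a Hilbert space $\cH$. Let $\{P_t\}_{t\geq0}$ be its semigroup and put $\beta:=\inf\supp$. Suppose that $b,\sigma$ are Lipschitz continuous and that $\sigma$ is bounded with a bounded right inverse. The main theorem of \cite[Section 4]{Ha24} is then the asymptotic log-Harnack inequality
\begin{equation}\label{old}
P_t\log f(\bar y)\leq\log P_tf(y)+C\|y-\bar y\|_\cH^2+Ce^{-\beta t/2}\|y-\bar y\|_\cH\|\nabla\log f\|_\infty .
\end{equation}
If $\beta=0$, the last term does not decay, and this case is left open in \cite{Ha24}. We address three questions.
\begin{itemize}
\item[Q\,1.] Is there an inequality with a vanishing remainder when $\beta=0$?
\item[Q\,2.] How fast can the remainder decay?
\item[Q\,3.] Is a remainder needed at all if one observes $X$ instead of its lift?
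\end{itemize}
Our answers are as follows. They allow an unbounded $\sigma$ and a bounded measurable perturbation of $b$.
\begin{itemize}
\item[(1)] \emph{For every kernel in the framework of \cite{Ha24}, the inequality holds with a remainder that tends to zero.} Hence the lift is asymptotically strong Feller and has at most one invariant probability measure. See Theorem \ref{main} and Corollary \ref{cor}.
\item[(2)] \emph{The optimal exponential rate is the smallest accumulation point $\bess\geq\beta$ of $\supp$.} For the Gamma kernel, the exact order of the remainder is $e^{-\beta t}$. For the fractional kernel and uniformly bounded $y-\bar y$, it is $t^{-(1-\alpha)/2}$. See Theorem \ref{sharp} and Remark \ref{rates}.
\item[(3)] \emph{For every $T>0$, the law of the whole path $(X_t)_{t\geq T}$ satisfies a log-Harnack inequality without remainder.} If $\sigma$ is bounded, it also satisfies a Harnack inequality with power in the sense of Wang \cite{Wa97}. See Theorem \ref{main}.
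\end{itemize}

We now compare these results with earlier work. Asymptotic log-Harnack inequalities go back to Xu \cite{Xu11} and Bao, Wang and Yuan \cite{BaWaYu19}, who used them to quantify the asymptotic strong Feller property of Hairer and Mattingly \cite{HaMa06}. Besides \cite{Ha24}, the work closest to ours is Hamaguchi's recent paper \cite{Ha26}. It extends the asymptotic log-Harnack inequality to matrix-valued kernels, which may differ in the drift and the noise, and proves exponential ergodicity under a Lyapunov condition. Its ergodic results still require exponentially decaying kernels. Bianchi, Bonaccorsi, Ca\~nadas and Friesen \cite{BiBoCaFr25} treat polynomial decay by a contraction method, which needs small nonlinearities and gives Wasserstein estimates. Fan \cite{Fa13} proves Harnack inequalities for a different class of Volterra equations, driven by fractional Brownian motion.

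The coupling in \cite{Ha24} pulls two lifts towards each other by a linear feedback. We instead force the two solutions of \eqref{SVIE} to be \emph{equal} from time $T$ on. Their noise terms then cancel, and the difference of the lifts follows a deterministic self-adjoint semigroup. The idea of keeping two paths together by a drift that compensates for their different pasts is known from Hairer \cite{Hai05} for fractional noise, and from \cite{EsReSc09,WaYu11} for equations with bounded delay. Coupling at a prescribed time under multiplicative noise, with a weight of order $(T-t)^{-1}$, is due to Wang \cite{Wa11}. His argument applies It\^o's formula to the distance between the two solutions. This is not possible here, because $X$ is in general not a semimartingale. Our substitute is to cancel each noise increment separately, by a deterministic control whose cost over the \emph{infinite} horizon is bounded in a scale-invariant way for all completely monotone kernels.

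There are some limitations. As in \cite{Ha24}, we use one scalar kernel, so the matrix-valued setting of \cite{Ha26} is not covered. Our constants are less explicit than those of \cite{Ha24}. We do not study the existence of invariant probability measures, which can fail when $\beta=0$ (see \cite[Section 3.1]{Ha24}).

Section \ref{lift} recalls the Markovian lift. Section \ref{linear} solves the deterministic control problems behind the coupling. Section \ref{Harnack} states and proves the main results. An exponential moment estimate, needed only for the power Harnack inequality, is proved in the Appendix.

\subsection*{Notations}
Vectors and matrices carry the Euclidean and Frobenius norms, both written $|\cdot|$. In integrals against $\mu$ the variable is $\theta\in[0,\infty)$. We write $\|\cdot\|_\mu$ and $\langle\cdot,\cdot\rangle_\mu$ for the norm and inner product of $L^2(\mu)$, and $\|\cdot\|_p$ for the norm of $L^p(0,\infty)$. Functions of time are extended by zero to negative times, and $*$ is convolution in time. Filtrations satisfy the usual conditions. The relative entropy is $\Ent(\nu'|\nu)=\sup_g\{\int g\,\diff\nu'-\log\int e^g\,\diff\nu\}$, where $g$ runs over the bounded Borel functions.

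\section{Markovian lifts of SVIEs}\label{lift}

\subsection{State space}
The condition on the kernel is that of \cite{Ha24}.

\begin{assum}\label{A1}
$K(t)=\int e^{-\theta t}\dmu$ for a nonzero Radon measure $\mu$ on $[0,\infty)$, and $\int r\dmu<\infty$ for a non-increasing function $r$ with $1\wedge\theta^{-1/2}\leq r(\theta)\leq1$.
\end{assum}

The Hilbert spaces $\cV\subset\cH$ of $\bR^n$-valued functions are defined by the norms
\[
\|y\|_\cH^2:=\int|y|^2r\dmu,\qquad\|y\|_\cV^2:=\int(1+\theta)|y|^2r\dmu .
\]
For $y\in\cH$, let $\mu[y]:=\int y\dmu$ if $y\in L^1(\mu)$ and $\mu[y]:=0$ otherwise, and let $(\cK y)(t):=\mu[e^{-\cdot t}y]$. Since $(1+\theta)^{-1}\leq r(\theta)$, the number
\[
\kappa(t):=\int\frac{\diff\mu}{1+t\theta}
\]
is finite and positive for $t>0$. By dominated convergence,
\begin{equation}\label{kappa}
\delta\kappa(\delta)\leq\kappa(1)\ \text{ for }\delta\in(0,1],\qquad\lim_{\delta\downarrow0}\delta\kappa(\delta)=0 .
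\end{equation}
We shall also use the following norm on $\cH$, which is bounded by a multiple of $\|\cdot\|_\cH$:
\[
\|y\|_*^2:=\int\frac{\theta}{1+\theta}|y|^2r\dmu+\Big|\int\frac{y}{1+\theta}\dmu\Big|^2 .
\]

\begin{defi}
Let $\bess$ be the smallest accumulation point of $\supp$, with $\bess:=\infty$ if there is none. A number $\gamma\in[0,\infty)$ is \emph{admissible} if $\supp\cap[0,\gamma)$ is a finite set.
\end{defi}

Thus $\beta=\inf\supp$ is always admissible, and so is every $\gamma\in[0,\bess)$.

\subsection{Well-posedness and Markov property}
For $y\in\cH$ and predictable processes $\mathfrak b,\mathfrak s$ such that $|\mathfrak b|+|\mathfrak s|^2$ is a.s.\ locally integrable, consider
\begin{equation}\label{mild}
Y_t=e^{-\cdot t}y+\int_0^te^{-\cdot(t-s)}\mathfrak b_s\,\diff s+\int_0^te^{-\cdot(t-s)}\mathfrak s_s\,\diff W_s .
\end{equation}
This process is a \emph{mild solution} with (possibly random, predictable) coefficients $\tilde b(t,x),\tilde\sigma(t,x)$ if $\mathfrak b_t=\tilde b(t,\mu[Y_t])$ and $\mathfrak s_t=\tilde\sigma(t,\mu[Y_t])$ a.e. We quote the following from \cite[Section 2]{Ha24}.

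\begin{lemm}[\cite{Ha24}]\label{facts}
Let Assumption \ref{A1} hold, and let $S\in(0,\infty)$.
\begin{itemize}
\item[(i)] $K\in L^2(0,S)$. The space $\cV$ embeds continuously in $L^1(\mu)$, and $\cK:\cH\to L^2(0,S;\bR^n)$ is a bounded linear operator.
\item[(ii)] The process \eqref{mild} has an $\cH$-continuous version, which a.s.\ belongs to $L^2(0,S;\cV)$. Almost surely for a.e.\ $t$,
\[
\mu[Y_t]=(\cK y)(t)+(K*\mathfrak b)(t)+\int_0^tK(t-s)\mathfrak s_s\,\diff W_s .
\]
\item[(iii)] Suppose that $|\tilde b(t,x)|+|\tilde\sigma(t,x)|\leq\varphi_t+c|x|$, where $\varphi$ is predictable and $t\mapsto\bE[\varphi_t^2]$ is locally integrable. Then every mild solution satisfies
\[
\bE\int_0^S\|Y_t\|_\cV^2\,\diff t\leq C\Big(\|y\|_\cH^2+\bE\int_0^S\varphi_t^2\,\diff t\Big),\qquad C=C(\mu,r,c,S).
\]
If $\tilde b,\tilde\sigma$ are also uniformly Lipschitz in $x$, there is exactly one mild solution. If they are moreover functions of $x$ alone, the solution is a measurable functional of $(y,W)$ and is a time-homogeneous Markov process.
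\end{itemize}
\end{lemm}

\begin{assum}\label{A2}
$b=b_1+b_2$ with $b_2$ Borel measurable. There are constants $L>0$ and $M\geq0$ such that, for all $x,\bar x\in\bR^n$,
\[
|b_1(x)-b_1(\bar x)|\vee|\sigma(x)-\sigma(\bar x)|\leq L|x-\bar x|,\qquad|b_2(x)-b_2(\bar x)|\leq M .
\]
The matrix $\sigma(x)$ has a Borel measurable right inverse $\sigma^{-1}(x)$, and $\|\sigma^{-1}\|_\infty:=\sup_x|\sigma^{-1}(x)|<\infty$.
\end{assum}

The hypothesis of \cite[Section 4]{Ha24} is the case where $b_2=0$, $M=0$ and $\sigma$ is bounded.

If $b_2\neq0$, we solve \eqref{SEE} in the weak sense by the usual transformation of drift. The function $h:=\sigma^{-1}b_2$ is bounded. Let $Y'$ be the solution with drift $b_1$. Under the measure with density
\[
\exp\Big(\int_0^S\langle h(\mu[Y'_t]),\diff W_t\rangle-\frac12\int_0^S|h(\mu[Y'_t])|^2\,\diff t\Big),
\]
$Y'$ solves \eqref{SEE} on $[0,S]$. The inverse transformation shows that every weak solution on $[0,S]$ has this law. These laws are consistent in $S$, and the density is a multiplicative functional. Hence \eqref{SEE} has a weak solution $Y^y$ on $[0,\infty)$. Its law is unique and measurable in $y$, and it is a time-homogeneous Markov process.

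We put $P_tf(y):=\bE[f(Y_t^y)]$ and $X^y:=\mu[Y^y]$. By Lemma \ref{facts} (ii), $X^y$ solves \eqref{SVIE} with $x=\cK y$. For $T\geq0$, the shifted path $X^y_{T+\cdot}$ is a random element of the Polish space $\cX:=L^2_{\mathrm{loc}}([0,\infty);\bR^n)$. We denote its law by $\nu_T^y$.

\section{Steering the linear lifted equation}\label{linear}

In this section Assumption \ref{A1} is in force and an admissible $\gamma$ is fixed. We take $n=1$; the results will later be applied to each coordinate. For $z\in\cH$ and a control $u\in L^2(0,\infty)$, let
\[
\cZ_t(z,u):=e^{-\cdot t}z+\int_0^te^{-\cdot(t-s)}u_s\,\diff s .
\]
Then $\cZ_{s+t}(z,u)=\cZ_t(\cZ_s(z,u),u_{s+\cdot})$. By Fubini's theorem, the \emph{output} is
\[
\mu[\cZ_t(z,u)]=(\cK z)(t)+(K*u)(t),\quad t>0 .
\]
We want to bring the output to zero in a short time and to keep it there forever.

\subsection{Dynamics with zero output}
Define
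\[
\cQ:=L^2((1+\theta)\mu(\diff\theta))\subset\cV,\qquad\cQ_0:=\{\phi\in\cQ\,|\,\mu[\phi]=0\},
\]
and let $\cN$ be the closure of $\cQ_0$ in $L^2(\mu)$. By Lemma \ref{facts} (i), $\cQ_0$ is closed in $\cQ$. Therefore $(\phi,\psi)\mapsto\int\theta\phi\psi\dmu$, with domain $\cQ_0$, is a closed, densely defined, nonnegative form on $\cN$. Let $B$ be the associated self-adjoint operator. Thus $B^{1/2}$ has domain $\cQ_0$, and $\|B^{1/2}\phi\|_\mu^2=\int\theta\phi^2\dmu$. In spectral theory, $B$ is known as a rank one perturbation at infinite coupling \cite{GeSi95}. In control theory, $e^{-tB}$ is called the zero dynamics.

Let $\cN_\gamma\subset\cQ_0$ be the spectral subspace of $B$ for $[0,\gamma]$, and let $\cS_\gamma:=\{\phi\in\cQ_0\,|\,\phi\perp\cN_\gamma\text{ in }L^2(\mu)\}$. By the spectral theorem,
\begin{equation}\label{decay}
\|e^{-tB}\phi\|_\mu\leq e^{-\gamma t}\|\phi\|_\mu\quad\text{and}\quad\lim_{t\to\infty}e^{\gamma t}\|e^{-tB}\phi\|_\mu=0\qquad\text{for }\phi\in\cS_\gamma .
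\end{equation}

\begin{lemm}\label{zero}
Let $\phi\in\cQ_0$ and $\phi_t:=e^{-tB}\phi$.
\begin{itemize}
\item[(i)] There is $u\in L^2(0,\infty)$, depending linearly on $\phi$, such that $\phi_t=\cZ_t(\phi,u)$ for all $t\geq0$, and
\[
\int_t^\infty u_s^2\,\diff s\leq\frac1{\rho\kappa(\rho)}\int(1+\rho\theta)\phi_t^2\dmu\qquad\text{for all }t\geq0,\ \rho>0 .
\]
\item[(ii)] For $t>0$ and $c\in\bR$,
\[
\int(1+t\theta)\phi_t^2\dmu\leq\int\frac{(\phi-c)^2}{1+t\theta}\dmu .
\]
\item[(iii)] If $\phi=\cZ_\delta(z,u')$ with $\delta\in(0,1]$, then for $t>0$ and $c\in\bR$,
\[
\|\phi_t\|_\mu^2\leq2\int\frac{e^{-2\theta\delta}(z-c)^2}{1+t\theta}\dmu+\frac{4\kappa(1)}t\Big(|c|+\int_0^\delta|u'_s|\,\diff s\Big)^2 .
\]
\item[(iv)] $\cN_\gamma$ is finite dimensional. If $\supp\subset[0,\gamma]$, then $\cS_\gamma=\{0\}$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Let $\psi$ be in the domain of $B$. The linear functional $\chi\mapsto\int\theta\psi\chi\dmu-\langle B\psi,\chi\rangle_\mu$ on $\cQ$ vanishes on the kernel of $\mu[\cdot]$. So it equals $\ell(\psi)\mu[\chi]$ for a unique number $\ell(\psi)$, which is linear in $\psi$. Testing with bounded functions of bounded support gives $\theta\psi-B\psi=\ell(\psi)$ $\mu$-a.e. We square this identity and integrate against $(1+\rho\theta)^{-1}\mu(\diff\theta)$. Since $\theta^2/(1+\rho\theta)\leq\theta/\rho$, we get
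\begin{equation}\label{ell}
\kappa(\rho)\ell(\psi)^2\leq\frac2\rho\|B^{1/2}\psi\|_\mu^2+2\|B\psi\|_\mu^2 .
\end{equation}
Put $u_s:=\ell(\phi_s)$, which is continuous in $s>0$ by \eqref{ell}. The spectral theorem gives
\[
2\int_t^\infty\|B^{1/2}\phi_s\|_\mu^2\,\diff s\leq\|\phi_t\|_\mu^2,\qquad2\int_t^\infty\|B\phi_s\|_\mu^2\,\diff s\leq\|B^{1/2}\phi_t\|_\mu^2,
\]
and the bound on $u$ follows. Finally, $\frac{\diff}{\diff s}\phi_s=-B\phi_s=-\theta\phi_s+u_s$ for $s>0$. On each $L^2(\mu|_{[0,m]})$, multiplication by $\theta$ is bounded, and variation of constants gives $\phi_t=\cZ_t(\phi,u)$.

(ii) Let $\psi:=(1+tB)^{-1}\phi\in\cQ_0$ and $A:=\langle\psi,\phi\rangle_\mu=\int(1+t\theta)\psi^2\dmu$. Since $(1+x)e^{-2x}\leq(1+x)^{-1}$ for $x\geq0$, the left-hand side of (ii) is at most $A$. Since $\mu[\psi]=0$,
\[
A=\int\psi(\phi-c)\dmu\leq A^{1/2}\Big(\int\frac{(\phi-c)^2}{1+t\theta}\dmu\Big)^{1/2}.
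\]

(iii) For $s\in[0,1]$ we have $1-e^{-\theta s}\leq1\wedge\theta$. With $c':=c+\int_0^\delta u'_s\,\diff s$, this gives
\[
|\phi-c'|\leq e^{-\theta\delta}|z-c|+(1\wedge\theta)\Big(|c|+\int_0^\delta|u'_s|\,\diff s\Big).
\]
Apply (ii) with $c'$, and use $(1\wedge\theta)^2/(1+t\theta)\leq2/(t(1+\theta))$.

(iv) Every $\psi\in\cN_\gamma$ satisfies $\int(\theta-\gamma)\psi^2\dmu\leq0$. So $\psi=0$ as soon as $\psi$ vanishes $\mu$-a.e.\ on $[0,\gamma]$. Thus restriction embeds $\cN_\gamma$ in $L^2(\mu|_{[0,\gamma]})$, which is finite dimensional because $\gamma$ is admissible. If $\supp\subset[0,\gamma]$, then $B\leq\gamma$ and $\cN_\gamma=\cN$.
\end{proof}

\subsection{Cancelling an initial condition and an impulse}
We first treat a general initial condition. Here the dependence of the constants on the steering time does not matter.

\begin{lemm}\label{initial}
Let $\delta\in(0,1]$. There are bounded linear maps $\cH\ni z\mapsto u^z\in L^2(0,\infty)$ and $\cH\ni z\mapsto\xi^z\in\cQ$ such that
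\[
\xi^z\in\cS_\gamma,\qquad\cZ_{\delta+t}(z,u^z)=e^{-tB}\xi^z\quad(t\geq0).
\]
The output $g^z:=\cK z+K*u^z$ vanishes on $[\delta,\infty)$. There is $C=C(\mu,r,\gamma,\delta)$ such that $\|g^z\|_2\leq C\|z\|_\cH$ and
\begin{equation}\label{initialrate}
\|e^{-tB}\xi^z\|_\mu^2\leq C\int\frac{(z-c)^2}{1+t\theta}r\dmu+\frac Ct\big(\|z\|_\cH^2+c^2\big),\qquad t>0,\ c\in\bR .
\end{equation}
\end{lemm}

\begin{proof}
Since $(1+\theta)e^{-2\theta\delta}\leq Cr(\theta)$, the map $z\mapsto e^{-\cdot\delta}z$ is bounded from $\cH$ to $\cQ$. Since $|\cZ_\delta(0,u)|\leq2\|u\|_\infty/(1+\theta)$, the map $u\mapsto\cZ_\delta(0,u)$ is bounded from $L^\infty(0,\delta)$ to $\cQ$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto $\cN_\gamma$, and define $\Theta:\cQ\to\bR\times\cN_\gamma$ by $\Theta\phi:=(\mu[\phi],\Pi\phi)$. The kernel of $\Theta$ is $\cS_\gamma$.

We claim that $u\mapsto\Theta\cZ_\delta(0,u)$ maps $L^\infty(0,\delta)$ onto the finite dimensional space $\bR\times\cN_\gamma$. Suppose that $(c,\psi)$ is orthogonal to the range. By Fubini's theorem, $\int e^{-\theta s}(c+\psi)\dmu=0$ for a.e.\ $s\in(0,\delta)$, and then for all $s>0$ by analyticity. Uniqueness of Laplace transforms gives $c+\psi=0$ $\mu$-a.e. Hence $\|\psi\|_\mu^2=-c\mu[\psi]=0$, and then $c=0$. This proves the claim.

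Fix a linear right inverse $R$ of this map, and put $u^z:=-R\Theta(e^{-\cdot\delta}z)$ on $(0,\delta)$. Then $\xi^z:=\cZ_\delta(z,u^z)$ belongs to $\cS_\gamma$, and $z\mapsto\xi^z$ is bounded into $\cQ$. After time $\delta$, use the control of Lemma \ref{zero} (i) for $\phi=\xi^z$. The bounds on $u^z$ and $g^z$ follow from Lemma \ref{zero} (i) with $t=0$, $\rho=1$, and from Lemma \ref{facts} (i). Lemma \ref{zero} (iii) gives \eqref{initialrate}.
\end{proof}

A noise increment adds a constant function to the state. The next lemma, which is the key estimate of the paper, cancels the output of a unit increment in time $2\delta$ at a total cost of order $1/\delta$.

\begin{lemm}\label{impulse}
There are $\delta_*\in(0,1]$ and $C_1>0$, depending only on $\mu$ and $\gamma$, such that for each $\delta\in(0,\delta_*]$ there exist $k_\delta\in L^2(0,\infty)$ and $\chi_\delta\in\cS_\gamma$ with the following properties.
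\begin{itemize}
\item[(i)] $\cZ_{2\delta+t}(1,k_\delta)=e^{-tB}\chi_\delta$ for $t\geq0$. Moreover, $\|\chi_\delta\|_\mu^2\leq C_1\kappa(\delta)$, and $\|e^{-tB}\chi_\delta\|_\mu^2\leq C_1/t$ for $t>0$.
\item[(ii)] The output $G_\delta:=K+K*k_\delta$ vanishes on $[2\delta,\infty)$, and $\|G_\delta\|_2^2\leq C_1\int_0^\delta K(t)^2\,\diff t$.
\item[(iii)] $\int_t^\infty k_\delta(s)^2\,\diff s\leq C_1/(\delta+t)$ for $t\geq0$.
\end{itemize}
\end{lemm}

\begin{proof}
\emph{Step 1: cancelling the output.} Since $K$ is positive and non-increasing, $c_\delta:=K(\delta)/\int_0^\delta K(s)\,\diff s$ belongs to $(0,1/\delta]$. Put $k^0:=-c_\delta$ on $(0,\delta)$. The state at time $\delta$ is
\[
\phi(\theta):=e^{-\theta\delta}-c_\delta\int_0^\delta e^{-\theta s}\,\diff s .
\]
This is a difference of two numbers in $[0,1\wedge\frac2{1+\delta\theta}]$. Hence
\begin{equation}\label{phi}
|\phi|\leq1,\qquad\int(1+\delta\theta)\phi^2\dmu\leq4\kappa(\delta).
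\end{equation}
The choice of $c_\delta$ gives $\mu[\phi]=0$, so $\phi\in\cQ_0$. Continue $k^0$ after time $\delta$ by the control of Lemma \ref{zero} (i). Then $\zeta_t:=\cZ_t(1,k^0)$ equals $e^{-(t-\delta)B}\phi$ for $t\geq\delta$.

The output $G^0:=K+K*k^0$ vanishes on $[\delta,\infty)$. On $(0,\delta]$ it equals the non-increasing function $K(t)-c_\delta\int_0^tK(s)\,\diff s$. Hence $0\leq G^0\leq K$. We now use Lemma \ref{zero} (i) twice: first with $\rho=\delta$, and then with $\rho=t$ together with Lemma \ref{zero} (ii). By \eqref{phi},
\begin{equation}\label{k0}
\|k^0\|_2^2\leq\frac1\delta+\frac4\delta,\qquad\int_{\delta+t}^\infty k^0(s)^2\,\diff s\leq\frac1{t\kappa(t)}\int\frac{\phi^2}{1+t\theta}\dmu\leq\frac1t\quad(t>0).
\end{equation}
Lemma \ref{zero} (iii) with $z=c=1$ gives
\begin{equation}\label{phirate}
\|e^{-tB}\phi\|_\mu^2\leq16\kappa(1)/t .
\end{equation}

\emph{Step 2: removing the slow modes.} We use the device known in control engineering as input shaping \cite{SiSe90}. Let $\lambda_1,\dots,\lambda_N$ be the distinct eigenvalues of $B$ on $\cN_\gamma$. We claim that for small $\delta$ there is a function $a$, vanishing outside $(0,\delta)$, with
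\begin{equation}\label{shape}
|a|\leq C_0/\delta,\qquad\int_0^\delta e^{\lambda_is}a(s)\,\diff s=1\quad(i=1,\dots,N),
\end{equation}
where $C_0$ does not depend on $\delta$. If $N=0$, take $a=0$. Otherwise, for a polynomial $A$ of degree less than $N$, let $f_A(x):=\int_0^1e^{xs}A(s)\,\diff s$, and let $x_i:=\lambda_i\delta$. The equations $f_A(x_i)=1$, $i=1,\dots,N$, say that the vector of divided differences $(f_A[x_1,\dots,x_i])_{i=1}^N$ is $(1,0,\dots,0)$. As $\delta\downarrow0$, the linear map taking $A$ to this vector converges to
\[
A\mapsto\Big(\frac1{(i-1)!}\int_0^1s^{i-1}A(s)\,\diff s\Big)_{i=1}^N,
\]
which is invertible. So for some $\delta_*\in(0,1]$ and all $\delta\leq\delta_*$, there is a solution $A$, bounded on $[0,1]$ uniformly in $\delta$. The function $a(s):=\delta^{-1}A(s/\delta)\1_{(0,\delta)}(s)$ satisfies \eqref{shape}.

Put $k_\delta:=k^0-a-a*k^0$. By associativity of convolution,
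\[
\cZ_t(1,k_\delta)=\zeta_t-\int_0^ta(s)\zeta_{t-s}\,\diff s,\qquad G_\delta=G^0-a*G^0 .
\]
Since $\|a\|_1\leq C_0$, we get (ii). By \eqref{k0}, $\|k_\delta\|_2\leq(\sqrt5(1+C_0)+C_0)\delta^{-1/2}$. For $t\geq4\delta$,
\[
\|k_\delta\|_{L^2(t,\infty)}\leq(1+C_0)\|k^0\|_{L^2(t-\delta,\infty)}\leq(1+C_0)(2/t)^{1/2}.
\]
These two bounds give (iii). Finally, $\cZ_{2\delta+t}(1,k_\delta)=e^{-tB}\chi_\delta$, where
\[
\chi_\delta:=q(B)\phi,\qquad q(\lambda):=e^{-\delta\lambda}-\int_0^\delta a(s)e^{-(\delta-s)\lambda}\,\diff s .
\]
We have $|q|\leq1+C_0$ on $[0,\infty)$, and $q(\lambda_i)=0$ by \eqref{shape}. Hence $\chi_\delta\in\cS_\gamma$, and (i) follows from \eqref{phi} and \eqref{phirate}.
\end{proof}

\section{Asymptotic log-Harnack inequality}\label{Harnack}

For a function $F:\cX\times\cH\to\bR$, let
\[
\|\nabla F\|_\infty:=\sup_{x\in\cX,\ y\neq\bar y}\frac{|F(x,y)-F(x,\bar y)|}{\|y-\bar y\|_\cH},
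\]
and define $\|\nabla_*F\|_\infty$ in the same way with $\|\cdot\|_*$ in the denominator. These quantities involve no regularity in the path variable $x$. Each inequality below is asserted for those functions for which the Lipschitz constant appearing in it is finite.

\subsection{Main results and applications}

\begin{theo}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, let $\gamma$ be admissible, and let $T>0$. There are a constant $C>0$ and continuous functions $\Psi_t:\cH\to[0,\infty)$, $t\geq0$, depending only on $\mu,r,L,\gamma,T$, such that the following hold with
\[
\Phi(z):=\|\sigma^{-1}\|_\infty^2\big(C\|z\|_\cH^2+M^2T\big).
\]
\begin{itemize}
\item[(i)] \emph{(Log-Harnack inequality).} For all $t\geq0$, $y,\bar y\in\cH$ and bounded Borel $F:\cX\times\cH\to[1,\infty)$,
\begin{equation}\label{LH}
\bE\big[\log F(X^{\bar y}_{T+\cdot},Y^{\bar y}_t)\big]\leq\log\bE\big[F(X^y_{T+\cdot},Y^y_t)\big]+\Phi(y-\bar y)+\Psi_t(y-\bar y)\|\nabla\log F\|_\infty .
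\end{equation}
In particular, for bounded Borel $f:\cH\to[1,\infty)$,
\begin{equation}\label{ALH}
P_t\log f(\bar y)\leq\log P_tf(y)+\Phi(y-\bar y)+\Psi_t(y-\bar y)\|\nabla\log f\|_\infty .
\end{equation}
\item[(ii)] \emph{(Decay of the remainder).} For all $z\in\cH$, $c\in\bR^n$ and $t\geq0$,
\begin{gather}
\Psi_t(z)\leq Ce^{-\gamma t}\|z\|_\cH,\qquad\lim_{t\to\infty}e^{\gamma t}\Psi_t(z)=0,\label{rate1}\\
\Psi_t(z)^2\leq C\int\frac{|z-c|^2}{1+t\theta}r\dmu+C\,\frac{\|z\|_\cH^2+|c|^2}{1+t}.\label{rate2}
\end{gather}
If $\supp\subset[0,\gamma]$, then $\Psi_t=0$ for $t\geq T$.
\item[(iii)] \emph{(Power Harnack inequality).} If $\sigma$ is bounded, there is $p_0>1$ such that for all $p\geq p_0$, $t\geq0$, $y,\bar y\in\cH$ and bounded Borel $F:\cX\times\cH\to[0,\infty)$,
\[
\bE\big[F(X^{\bar y}_{T+\cdot},Y^{\bar y}_t)\big]\leq\bE\big[F(X^y_{T+\cdot},Y^y_t)^p\big]^{1/p}\exp\Big(\frac{p+1}{p(p-1)}\Phi(y-\bar y)\Big)+\Psi_t(y-\bar y)\|\nabla F\|_\infty .
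\]
\item[(iv)] \emph{(A rate common to all kernels).} Assertions (i) and (iii) remain true with $\nabla$ replaced by $\nabla_*$ and $\Psi_t(z)$ replaced by $C(1+t)^{-1/2}\|z\|_\cH$.
\end{itemize}
\end{theo}

Since $\gamma=0$ is admissible, \eqref{rate1} answers Q\,1 for every kernel. If $F$ depends only on the path variable, the remainders in (i) and (iii) are zero, which answers Q\,3. The next theorem gives the matching lower bounds for Q\,2. They hold for every choice of the coefficients.

\begin{theo}\label{sharp}
Let Assumptions \ref{A1} and \ref{A2} hold. Fix $t>0$ and a bounded set $\cA\subset\cH$. Suppose that $\varphi,\psi\in[0,\infty)$ satisfy
\begin{equation}\label{test}
P_t\log f(z)\leq\log P_tf(0)+\varphi+\psi\|\nabla\log f\|_\infty
\end{equation}
for all $z\in\cA$ and all bounded Lipschitz $f:\cH\to[1,\infty)$.
\begin{itemize}
\item[(i)] If $\bess<\infty$ and $\cA$ is the closed unit ball of $\cH$, then $\psi\geq e^{-\bess t}$.
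\item[(ii)] If $K$ is the fractional kernel of order $\alpha$, $t\geq1$ and $\cA=\{z\,|\,|z|\leq1\ \mu\text{-a.e.}\}$, then $\psi\geq c_\alpha t^{-(1-\alpha)/2}$, where $c_\alpha>0$ depends only on $\alpha$.
\end{itemize}
\end{theo}

\begin{rem}\label{rates}
\begin{itemize}
\item[(i)] Taking $M=0$ and $\gamma=\beta$ gives \eqref{old} with $e^{-\beta t}$ in place of $e^{-\beta t/2}$. Every rate $\gamma<\bess$ is attained, and no rate $\gamma>\bess$ is. The endpoint $\bess<\infty$ is attained whenever it is admissible, as it is for the Gamma kernel. We make no claim about the endpoint when $\supp$ accumulates at $\bess$ from below.
\item[(ii)] The remainder can decay exponentially even if $K$ does not tend to zero. For $K(t)=1+e^{-t}t^{\alpha-1}$ we have $\beta=0$, but $\gamma=\bess=1$ is admissible.
\item[(iii)] For the fractional kernel, $\kappa(t)=t^{\alpha-1}$. So \eqref{rate2} with $c=0$ gives $\Psi_t(z)\leq C't^{-(1-\alpha)/2}\|z\|_{L^\infty(\mu)}$ for $t\geq1$, which is optimal by Theorem \ref{sharp} (ii). By Theorem \ref{sharp} (i), no remainder can tend to zero uniformly on the unit ball of $\cH$. This is why we introduced $\|\cdot\|_*$.
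\item[(iv)] If $K$ is a finite sum of exponentials, we may take $\gamma=\max\supp$. The lift then satisfies the Harnack inequalities without remainder for $t\geq T$.
\end{itemize}
\end{rem}

For a pseudo-metric $d$ on $\cH$, let $\mathbb W^d$ be the corresponding optimal transportation cost. Following \cite{HaMa06}, we call $\{P_t\}_{t\geq0}$ \emph{asymptotically strong Feller} if for each $y\in\cH$ there are times $t_m\uparrow\infty$ and continuous pseudo-metrics $d_m$, increasing to $1$ off the diagonal, such that
\[
\lim_{\ep\downarrow0}\limsup_{m\to\infty}\sup_{\|\bar y-y\|_\cH<\ep}\mathbb W^{d_m}\big(P_{t_m}(y,\cdot),P_{t_m}(\bar y,\cdot)\big)=0 .
\]
For $\beta>0$, and under the hypotheses of \cite{Ha24}, assertions (ii)--(iv) below are in \cite[Section 4.1]{Ha24}.

\begin{cor}\label{cor}
Let Assumptions \ref{A1} and \ref{A2} hold, let $T>0$, and let $\Phi$ be as in Theorem \ref{main}.
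\begin{itemize}
\item[(i)] \emph{(Strong Feller property of the SVIE).} $\Ent(\nu_T^{\bar y}|\nu_T^y)\leq\Phi(y-\bar y)$ for all $y,\bar y\in\cH$. The laws $\nu_T^y$ are mutually equivalent, and $y\mapsto\nu_T^y$ is continuous in total variation.
\item[(ii)] \emph{(Asymptotic strong Feller property).} $\{P_t\}_{t\geq0}$ is asymptotically strong Feller.
\item[(iii)] \emph{(Asymptotic irreducibility).} Let $A\subset\cH$ be a Borel set with $\liminf_{t\to\infty}P_t(\bar y,A)>0$ for some $\bar y$. Then $\liminf_{t\to\infty}P_t(y,A_\ep)>0$ for all $y\in\cH$ and $\ep>0$, where $A_\ep$ is the open $\ep$-neighbourhood of $A$.
\item[(iv)] \emph{(Uniqueness and asymptotic heat kernel estimate).} There is at most one invariant probability measure $\pi$. If it exists, then for $\bar y\in\cH$ and bounded Lipschitz $f\geq0$,
\begin{equation}\label{heat}
\limsup_{t\to\infty}P_tf(\bar y)\leq\log\int e^f\,\diff\pi-\log\int e^{-\Phi(y-\bar y)}\,\pi(\diff y).
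\end{equation}
\item[(v)] \emph{(Convergence in entropy).} Suppose that $\pi$ exists, and let $\nu:=\int\nu_0^y\,\pi(\diff y)$ be the law of the stationary solution of the SVIE. Then $\lim_{t\to\infty}\Ent(\nu_t^{\bar y}|\nu)=0$ for every $\bar y\in\cH$. In particular, $\nu_t^{\bar y}\to\nu$ in total variation.
\end{itemize}
\end{cor}

Here is the idea of the proof of Theorem \ref{main}. Let $Z$ be the difference between a controlled and an uncontrolled lift. Since $\sigma$ has a right inverse, we can prescribe the drift $u$ in
\[
\diff Z_t(\theta)=-\theta Z_t(\theta)\,\diff t+u_t\,\diff t+\Sigma_t\,\diff W_t,\qquad|\Sigma_t|\leq L|\mu[Z_t]| .
\]
We cancel the output of $Z_0$ by Lemma \ref{initial}. We cancel the output of each increment $\Sigma_s\,\diff W_s$ by Lemma \ref{impulse}, with $\delta$ comparable to $T-s$. While an increment is being cancelled, its output creates new noise. By Lemma \ref{impulse} (ii), this effect is a contraction for the weight $(T-s)^{-1}$. By Lemma \ref{impulse} (iii), the same weight bounds the cost of the control.

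\subsection{Proof of Theorem \ref{main}}

If the theorem holds for some $T$, it holds for every $T'>T$, because $X_{T'+\cdot}$ is a function of $X_{T+\cdot}$. So we may assume that
\begin{equation}\label{smallT}
T\leq\delta_*\leq1,\qquad32\,C_1L^2\int_0^TK(t)^2\,\diff t\leq1 .
\end{equation}
In this subsection, the constants $C,C_2,C_3,\dots$ depend only on $\mu,r,L,\gamma,T$. Fix $y,\bar y\in\cH$ and put $z:=y-\bar y$. Let $(\bar Y,W)$ be a weak solution of \eqref{SEE} starting from $\bar y$, on a filtered probability space with measure $\bP$, and let $\bar X:=\mu[\bar Y]$.

For $j=0,1,\dots$, set
\[
t_j:=(1-2^{-j})T,\qquad I_j:=[t_j,t_{j+1}),\qquad\delta_j:=2^{-j-3}T,
\]
and let $\delta(s):=\delta_j$ for $s\in I_j$. Since $I_{j+1}$ has length $2\delta_j$,
\begin{equation}\label{geometry}
[s,s+2\delta(s)]\subset I_j\cup I_{j+1}\subset[0,T)\qquad\text{for }s\in I_j .
\end{equation}
Let $\bU$ be the Hilbert space of pairs $(u,D)$ of real functions, on $(0,\infty)$ and $(0,T)$ respectively, with the norm
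\[
\|(u,D)\|_\bU^2:=\frac1{16C_1L^2}\int_0^\infty|u_t|^2\,\diff t+\int_0^T\frac{|D_t|^2}{\delta(t)}\,\diff t .
\]
We use the same symbol for the norm of $\bU^n$. For $s\in[0,T)$, define
\[
\Gamma_s:=\big(k_{\delta(s)}(\cdot-s),\,G_{\delta(s)}(\cdot-s)\big)\in\bU .
\]
By \eqref{geometry}, $\delta(t)\geq\delta(s)/2$ wherever the second component is nonzero. Lemma \ref{impulse} and \eqref{smallT} therefore give
\begin{equation}\label{Gamma}
L^2\|\Gamma_s\|_\bU^2\leq\frac1{16\delta(s)}+\frac{2C_1L^2}{\delta(s)}\int_0^TK(t)^2\,\diff t\leq\frac1{8\delta(s)} .
\end{equation}
Let $u^z,\xi^z,g^z$ be given by Lemma \ref{initial} with $\delta=T/2$, applied to each coordinate of $z$. Since $g^z$ vanishes outside $I_0$, the pair $U^0:=(u^z,g^z)$ belongs to $\bU^n$, and $\|U^0\|_\bU^2\leq C_2\|z\|_\cH^2$.

\begin{lemm}\label{fixed}
There is a pair $U=(u,D)\in L^2(\Omega;\bU^n)$ of predictable processes such that
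\begin{equation}\label{U}
U=U^0+\int_0^T\Gamma_s\Sigma_s\,\diff W_s,\qquad\Sigma_s:=\sigma(\bar X_s+D_s)-\sigma(\bar X_s).
\end{equation}
It satisfies $\bE\|U\|_\bU^2\leq\frac87\|U^0\|_\bU^2$. If $\sigma$ is bounded, there is $a_0>0$, independent of $y$ and $\bar y$, such that
\begin{equation}\label{expU}
\bE\big[\exp(a\|U\|_\bU^2)\big]\leq\exp(4a\|U^0\|_\bU^2)\qquad\text{for }a\in[0,a_0].
\end{equation}
\end{lemm}

\begin{proof}
Consider the Hilbert space of predictable $\bR^n$-valued processes $D$ with $\bE\int_0^T|D_t|^2\delta(t)^{-1}\,\diff t<\infty$. For such a $D$, define $\Sigma$ as in \eqref{U}. By \eqref{Gamma},
\begin{equation}\label{trace}
\int_0^T\|\Gamma_s\|_\bU^2|\Sigma_s|^2\,\diff s\leq\frac18\int_0^T\frac{|D_s|^2}{\delta(s)}\,\diff s .
\end{equation}
So the right-hand side of the first equation in \eqref{U} defines an element $U(D)$ of $L^2(\Omega;\bU^n)$. Both components of $\Gamma_s$ vanish before time $s$. Hence the restriction of $U(D)$ to $(0,t)$ is $\mathcal F_t$-measurable, and both components of $U(D)$ have predictable versions (take limits of averages over $(t-\frac1m,t)$). It\^o's isometry and \eqref{Gamma} give
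\[
\bE\|U(D)-U(D')\|_\bU^2\leq\frac18\,\bE\int_0^T\frac{|D_s-D'_s|^2}{\delta(s)}\,\diff s .
\]
Thus the map taking $D$ to the second component of $U(D)$ is a contraction, and its fixed point solves \eqref{U}. By It\^o's isometry and \eqref{trace}, $\bE\|U\|_\bU^2\leq\|U^0\|_\bU^2+\frac18\bE\|U\|_\bU^2$. The estimate \eqref{expU} is proved in the Appendix.
\end{proof}

Extend $D$ and $\Sigma$ by zero to $[T,\infty)$, and define
\begin{equation}\label{Z}
Z_t:=\cZ_t(z,u)+\int_0^te^{-\cdot(t-s)}\Sigma_s\,\diff W_s,\qquad Y:=\bar Y+Z,\qquad X:=\mu[Y].
\end{equation}

\begin{lemm}\label{remainder}
Almost surely, $X_t=\bar X_t+D_t$ for a.e.\ $t>0$. In particular, $X_{T+\cdot}=\bar X_{T+\cdot}$ in $\cX$. There are continuous functions $\Psi_t$, depending only on $\mu,r,L,\gamma,T$ and satisfying Theorem \ref{main} (ii), such that for all $t\geq0$,
\begin{equation}\label{Zbounds}
\bE\|Z_t\|_\cH^2\leq\Psi_t(z)^2,\qquad\bE\|Z_t\|_*^2\leq\frac C{1+t}\|z\|_\cH^2 .
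\end{equation}
\end{lemm}

\begin{proof}
For fixed $t$, the maps $u\mapsto\cZ_t(0,u)\in\cH$ and $u\mapsto(K*u)(t)$ are bounded and linear on $L^2(0,\infty;\bR^n)$. So they commute with the stochastic integral in \eqref{U}. By Lemma \ref{facts} (ii), it follows that a.s.\ for a.e.\ $t$,
\[
\mu[Z_t]=g^z(t)+\int_0^{t\wedge T}G_{\delta(s)}(t-s)\Sigma_s\,\diff W_s .
\]
For $t<T$ this equals $D_t$ by \eqref{U}. For $t\geq T$ it is zero by \eqref{geometry}. Since $\mu[\cdot]$ is linear on $\cV$, the first assertion follows.

In the same way, $Z_t=\cZ_t(z,u^z)+\int_0^{t\wedge T}\cZ_{t-s}(1,k_{\delta(s)})\Sigma_s\,\diff W_s$. For $t\geq T$ this reads
\begin{equation}\label{Zlate}
Z_t=e^{-(t-T/2)B}\xi^z+\int_0^T\big(e^{-(t-s-2\delta(s))B}\chi_{\delta(s)}\big)\Sigma_s\,\diff W_s,
\end{equation}
where $t-s-2\delta(s)\geq t-T$ by \eqref{geometry}. Lemma \ref{fixed} gives
\begin{equation}\label{Sigma}
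\bE\int_0^\infty|u_s|^2\,\diff s+\bE\int_0^T\frac{|\Sigma_s|^2}{\delta(s)}\,\diff s\leq C_3\|z\|_\cH^2 .
\end{equation}
By \eqref{Z} and \eqref{Sigma}, $\bE\|Z_t\|_\cH^2\leq C_4\|z\|_\cH^2$ for $t\leq2$. Put $\Psi_t(z)^2:=C_4\|z\|_\cH^2$ for $t<T$. For $t\geq T$, put
\[
\Psi_t(z)^2:=\|e^{-(t-T)B}\xi^z\|_\mu^2+C_3\,\eta(t-T)\|z\|_\cH^2,\qquad\eta(s):=\sup_{j\geq0}\delta_j\|e^{-sB}\chi_{\delta_j}\|_\mu^2 .
\]
Since $\|\cdot\|_\cH\leq\|\cdot\|_\mu$, the first bound in \eqref{Zbounds} follows from It\^o's isometry, \eqref{Zlate} and \eqref{Sigma}.

By \eqref{decay} and Lemma \ref{impulse} (i), the quantity $e^{2\gamma s}\delta_j\|e^{-sB}\chi_{\delta_j}\|_\mu^2$ tends to zero as $s\to\infty$ for each $j$, and it is at most $C_1\delta_j\kappa(\delta_j)$. By \eqref{kappa}, this majorant is bounded and tends to zero as $j\to\infty$. So $e^{2\gamma s}\eta(s)$ is bounded and tends to zero. Together with \eqref{decay} for $\xi^z$, this proves \eqref{rate1}.

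For $t\leq2$, \eqref{rate2} follows from \eqref{rate1}. For $t\geq2$ we have $t-T\geq t/2$, and \eqref{rate2} follows from \eqref{initialrate} and the bound $\eta(s)\leq C_1/s$. If $\supp\subset[0,\gamma]$, then $\xi^z$ and all $\chi_{\delta_j}$ vanish by Lemma \ref{zero} (iv).

It remains to estimate $\|Z_t\|_*$. For $\phi\in\cQ_0$, we have $\int\frac{\phi}{1+\theta}\dmu=-\int\frac{\theta\phi}{1+\theta}\dmu$. By the Cauchy--Schwarz inequality, $\|\phi\|_*^2\leq(1+\kappa(1))\int\theta\phi^2\dmu$. Lemma \ref{zero} (ii) with $c=0$ then gives
\[
\|e^{-sB}\phi\|_*^2\leq(1+\kappa(1))s^{-1}\|\phi\|_\mu^2 .
\]
Since $\delta_j\|\chi_{\delta_j}\|_\mu^2\leq C_1\kappa(1)$, the second bound in \eqref{Zbounds} follows for $t\geq2$ from \eqref{Zlate} and \eqref{Sigma}. For $t\leq2$, it follows from $\|\cdot\|_*\leq C\|\cdot\|_\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the control and its cost.} Define
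\[
v_t:=\sigma^{-1}(X_t)\big(u_t+b(\bar X_t)-b(X_t)\big),\qquad J:=\frac12\int_0^\infty|v_t|^2\,\diff t .
\]
By Lemma \ref{remainder}, $Y$ has the form \eqref{mild} with $Y_0=y$ and
\[
\mathfrak b_t=b(\bar X_t)+u_t=b(X_t)+\sigma(X_t)v_t,\qquad\mathfrak s_t=\sigma(\bar X_t)+\Sigma_t=\sigma(X_t).
\]
In other words, $Y$ solves \eqref{SEE} with $\diff W_t$ replaced by $\diff W_t+v_t\,\diff t$. Since $|v_t|\leq\|\sigma^{-1}\|_\infty(|u_t|+L|D_t|+M\1_{\{t<T\}})$ a.e., and $\delta(\cdot)\leq1$, we have
\[
J\leq\|\sigma^{-1}\|_\infty^2\big(C_5\|U\|_\bU^2+M^2T\big).
\]
Choose the constant in $\Phi$ so that $C\geq4C_2C_5$. Lemma \ref{fixed} gives $\bE[J]\leq\Phi(z)$. If $\sigma$ is bounded, it also gives
\begin{equation}\label{expJ}
\bE[e^{aJ}]\leq e^{a\Phi(z)}\qquad\text{for }0\leq a\leq a_1:=a_0/(C_5\|\sigma^{-1}\|_\infty^2).
\end{equation}
In that case, choose $p_0>1$ so that $s:=1/(p-1)$ satisfies $4s^2+2s\leq a_1$ for all $p\geq p_0$.

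\emph{Step 2: change of measure.} We show that every bounded Borel function $g$ on $C([0,\infty);\cH)$ satisfies
\begin{equation}\label{pathlog}
\bE[g(Y)]\leq\log\bE\big[e^{g(Y^y)}\big]+\Phi(z).
\end{equation}
If $\sigma$ is bounded, $g\geq0$ and $p\geq p_0$, we also show that
\begin{equation}\label{pathpower}
\bE[g(Y)]^p\leq\bE\big[g(Y^y)^p\big]\exp\Big(\frac{p+1}{p-1}\Phi(z)\Big).
\end{equation}
As in \cite{BuKuSc20,LiWaZh26}, the cost is evaluated under the original measure. We may assume that $g$ depends only on the path on a finite interval $[0,S]$. Indeed, by martingale convergence under the average of the laws of $Y$ and $Y^y$, a general $g$ is an a.e.\ limit of such functions with the same bounds.

Let $\tau_m:=\inf\{t\geq0\,|\,\int_0^t|v_s|^2\,\diff s\geq m\}$. Since $J<\infty$, almost surely $\tau_m=\infty$ for all large $m$. Let $Y^m$ be the mild solution starting from $y$ with the coefficients
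\begin{align*}
\tilde b(t,x)&:=(b(\bar X_t)+u_t)\1_{\{t\leq\tau_m\}}+b_1(x)\1_{\{t>\tau_m\}},\\
\tilde\sigma(t,x)&:=\sigma(X_t)\1_{\{t\leq\tau_m\}}+\sigma(x)\1_{\{t>\tau_m\}}.
\end{align*}
Lemma \ref{facts} (iii) applies, because $\bar X$, $D$ and $u$ are square integrable for $\bP\otimes\diff t$ on finite time intervals. We have $Y^m=Y$ up to time $\tau_m$, since the integrands in \eqref{mild} agree there. Hence $Y^m$ solves \eqref{SEE} with $\diff W_t$ replaced by $\diff W_t+v_t^m\,\diff t$, where
\[
v_t^m:=v_t\1_{\{t\leq\tau_m\}}-(\sigma^{-1}b_2)(\mu[Y_t^m])\1_{\{t>\tau_m\}}.
\]
For each $m$, the random variable $J_m:=\frac12\int_0^S|v_t^m|^2\,\diff t$ is bounded, and
\begin{equation}\label{Jm}
J_m\leq J+\tfrac S2\|\sigma^{-1}b_2\|_\infty^2\1_{\{\tau_m<\infty\}} .
\end{equation}
Put $R_m:=\exp(-\int_0^S\langle v_t^m,\diff W_t\rangle-J_m)$. By Girsanov's theorem and uniqueness in law, $Y^m$ has the law of $Y^y$ on $[0,S]$ under $R_m\bP$. Jensen's inequality gives
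\[
\bE[g(Y^m)]=\bE\big[\log(R_me^{g(Y^m)})\big]+\bE[J_m]\leq\log\bE\big[e^{g(Y^y)}\big]+\bE[J_m].
\]
Letting $m\to\infty$ and using \eqref{Jm}, we obtain \eqref{pathlog}.

For \eqref{pathpower}, H\"older's inequality gives $\bE[g(Y^m)]^p\leq\bE[g(Y^y)^p]\,\bE[R_m^{-s}]^{1/s}$ with $s=1/(p-1)$. Write
\[
R_m^{-s}=\exp\Big(s\int_0^S\langle v_t^m,\diff W_t\rangle-2s^2J_m\Big)\exp\big((2s^2+s)J_m\big).
\]
The square of the first factor has expectation one. Hence $\bE[R_m^{-s}]\leq\bE[e^{(4s^2+2s)J_m}]^{1/2}$. By \eqref{expJ}, \eqref{Jm} and dominated convergence, $\limsup_m\bE[R_m^{-s}]^{1/s}\leq e^{(2s+1)\Phi(z)}$. Since $2s+1=\frac{p+1}{p-1}$, this proves \eqref{pathpower}.

\emph{Step 3: conclusion.} By Lemma \ref{remainder}, $X_{T+\cdot}=\bar X_{T+\cdot}$ a.s., and so
\[
\bE\big[\log F(\bar X_{T+\cdot},\bar Y_t)\big]\leq\bE\big[\log F(X_{T+\cdot},Y_t)\big]+\|\nabla\log F\|_\infty\,\bE\|Z_t\|_\cH .
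\]
The pair $(X_{T+\cdot},Y_t)$ is a Borel function of the path $Y$. Thus \eqref{pathlog} and \eqref{Zbounds} give (i). The same argument, with $F$ in place of $\log F$ and \eqref{pathpower} in place of \eqref{pathlog}, gives (iii). Using the second bound in \eqref{Zbounds} gives (iv). Assertion (ii) is part of Lemma \ref{remainder}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
The argument is a probabilistic form of the principle that finitely many inputs cannot move the essential spectrum (cf.\ \cite{Tr75}).

\begin{proof}
We first prove the following claim: if $z_m\in\cA$ converges weakly to zero and $\|e^{-\cdot t}z_m\|_\cH\to l>0$, then $\psi\geq l$.

The unit vectors $e_m:=e^{-\cdot t}z_m/\|e^{-\cdot t}z_m\|_\cH$ converge weakly to zero. The set $\{e^{-\cdot s}x\,|\,s\in[0,t],\ x\in\bR^n,\ |x|\leq1\}$ is compact in $\cH$. So the supremum $\ep_m$ of $|\langle\cdot,e_m\rangle_\cH|$ over this set tends to zero. By \eqref{mild} and Lemma \ref{facts}, uniformly in $y\in\cA\cup\{0\}$,
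\[
\bE\big[\langle Y_t^y-e^{-\cdot t}y,e_m\rangle_\cH^2\big]\leq2\ep_m^2\,\bE\int_0^t\big(t|b(X_s^y)|^2+|\sigma(X_s^y)|^2\big)\,\diff s\longrightarrow0 .
\]
For $R>0$, let $f_m(y):=\exp(R(|\langle y,e_m\rangle_\cH|\wedge l))$. Then $\|\nabla\log f_m\|_\infty\leq R$. The last display shows that $P_t\log f_m(z_m)\to Rl$ and $P_tf_m(0)\to1$. So \eqref{test} gives $Rl\leq\varphi+R\psi$, and the claim follows as $R\to\infty$.

For (i), choose pairwise disjoint bounded intervals of positive $\mu$-measure whose endpoints converge to $\bess$. Let $z_m$ be their indicator functions, multiplied by a fixed unit vector $x\in\bR^n$ and normalized in $\cH$. This sequence is orthonormal, and $\|e^{-\cdot t}z_m\|_\cH\to e^{-\bess t}$.

For (ii), the measure $\mu$ is a multiple of $\theta^{-\alpha}\,\diff\theta$, and $r=1$ on $[0,1]$. Take $z_m(\theta):=x\sin(m\theta)$. By the Riemann--Lebesgue lemma, $z_m\to0$ weakly and
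\[
\|e^{-\cdot t}z_m\|_\cH^2\longrightarrow\frac12\int e^{-2\theta t}r\dmu\geq\frac{\mu([0,1/t])}{2e^2}=c_\alpha^2t^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
The arguments for (iii) and (iv) follow \cite[Theorem 2.1]{BaWaYu19}. We include them to show that pointwise convergence of $\Psi_t$ is enough.

\begin{proof}
(i) The entropy bound is \eqref{LH} for functions of the path variable alone. Exchanging $y$ and $\bar y$ gives the equivalence of the laws. Applying the bound at a time $T'<T$, and using that $X_{T+\cdot}$ is a function of $X_{T'+\cdot}$, we get
\[
\limsup_{\bar y\to y}\Ent(\nu_T^{\bar y}|\nu_T^y)\leq\|\sigma^{-1}\|_\infty^2M^2T' .
\]
Let $T'\downarrow0$ and use Pinsker's inequality.

(ii) Take $d_m(y,\bar y):=1\wedge(m\|y-\bar y\|_*)$ and $t_m:=m^4$. Use the coupling above, with any $T$ satisfying \eqref{smallT}. By \eqref{pathlog} and Pinsker's inequality, the total variation distance between the law of $Y_t$ and $P_t(y,\cdot)$ is at most $(\Phi(y-\bar y)/2)^{1/2}$. By the triangle inequality and \eqref{Zbounds},
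\[
\mathbb W^{d_m}\big(P_{t_m}(y,\cdot),P_{t_m}(\bar y,\cdot)\big)\leq\big(\Phi(y-\bar y)/2\big)^{1/2}+Cm^{-1}\|y-\bar y\|_\cH .
\]
So the limit in the definition of the asymptotic strong Feller property is at most $\|\sigma^{-1}\|_\infty M\sqrt{T/2}$. Let $T\downarrow0$.

(iii) For $R>0$, let $f_{R,\ep}:=R(1-\mathrm{dist}(\cdot,A)/\ep)^+$. Applying \eqref{ALH} to $e^{f_{R,\ep}}$ gives
\[
RP_t(\bar y,A)\leq\log\big(1+e^RP_t(y,A_\ep)\big)+\Phi(y-\bar y)+R\ep^{-1}\Psi_t(y-\bar y).
\]
Choose $R$ so that $R\liminf_tP_t(\bar y,A)>\Phi(y-\bar y)$, and let $t\to\infty$.

(iv) Let $\pi$ be invariant. By \eqref{ALH},
\[
\exp\big(P_tf(\bar y)-\Phi(y-\bar y)-\Psi_t(y-\bar y)\|\nabla f\|_\infty\big)\leq P_te^f(y).
\]
Integrating against $\pi(\diff y)$ and using dominated convergence gives \eqref{heat}.

Now let $A$ be closed with $\pi(A)=0$. Apply \eqref{heat} to $f_{R,\ep}$, and let $\ep\downarrow0$ and then $R\to\infty$. This shows that $P_t(\bar y,A)\to0$ for every $\bar y$. Hence $\pi'(A)=0$ for every invariant probability measure $\pi'$, and $\pi'\ll\pi$ by inner regularity. If there were two distinct invariant probability measures, the normalized positive and negative parts of their difference would be invariant and mutually singular, a contradiction.

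(v) Let $\vartheta_t$ be the shift on $\cX$, and let $\mathcal G_t$ be the $\sigma$-field that it generates. The measure $\nu$ is shift invariant, and $\nu=\int\nu_T^y\,\pi(\diff y)$.

We first show that $\bigcap_t\mathcal G_t$ is $\nu$-trivial. Let $A$ belong to it, and write $A=\vartheta_{m+T}^{-1}A_m$ for $m\in\mathbb N$. Let $Y^\pi$ be the stationary lift. By the Markov property and martingale convergence, $\nu_T^{Y^\pi_m}(A_m)\to\1_A(\mu[Y^\pi])$ a.s. Suppose that $0<\nu(A)<1$, and take a ball in $\cH$ whose $\pi$-measure exceeds both $\nu(A)$ and $1-\nu(A)$. Since each $Y_m^\pi$ has law $\pi$, this ball contains points $y_m,\bar y_m$ with $\nu_T^{y_m}(A_m)\to0$ and $\nu_T^{\bar y_m}(A_m)\to1$. Then $\Ent(\nu_T^{\bar y_m}|\nu_T^{y_m})\to\infty$, which contradicts (i).

Next, (i) gives $\exp(\int g\,\diff\nu_T^{\bar y}-\Phi(y-\bar y))\leq\int e^g\,\diff\nu_T^y$ for bounded Borel $g$. Integrating against $\pi(\diff y)$, we get
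\[
\Ent(\nu_T^{\bar y}|\nu)\leq-\log\int e^{-\Phi(y-\bar y)}\,\pi(\diff y)<\infty .
\]
Let $\rho:=\diff\nu_T^{\bar y}/\diff\nu$ and $\rho_t:=\bE_\nu[\rho\,|\,\mathcal G_t]$. Then $\Ent(\nu_{T+t}^{\bar y}|\nu)=\bE_\nu[\rho_t\log\rho_t]$, which is non-increasing in $t$. By backward martingale convergence, $\rho_m\to1$ $\nu$-a.s. The sequence $\rho_m\log\rho_m$ is uniformly integrable, since it lies between $-1/e$ and $\bE_\nu[\rho\log\rho\,|\,\mathcal G_m]$. Hence the entropy tends to zero.
\end{proof}

\appendix
\section{Appendix}

Here we prove \eqref{expU}, with the notation of Lemma \ref{fixed}. The first step is a Bessel inequality for the family $\{\Gamma_s\}$.

\begin{lemm}\label{Bessel}
There is $C_6>0$ such that $\int_0^T\langle h,\Gamma_s\rangle_\bU^2\,\diff s\leq C_6\|h\|_\bU^2$ for all $h\in\bU$.
\end{lemm}

\begin{proof}
By duality, it suffices to show that $\|\int_0^Tf(s)\Gamma_s\,\diff s\|_\bU^2\leq C_6\|f\|_2^2$ for all $f\in L^2(0,T)$ that vanish near $T$. Put $f_j:=f\1_{I_j}$, so that $\|f_j\|_1^2\leq4\delta_j\|f_j\|_2^2$. The two components of the integral are $\sum_jk_{\delta_j}*f_j$ and $\sum_jG_{\delta_j}*f_j$.

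The function $G_{\delta_j}*f_j$ vanishes outside $I_j\cup I_{j+1}$, and
\[
\int_0^T\frac{(G_{\delta_j}*f_j)(t)^2}{\delta(t)}\,\diff t\leq\frac2{\delta_j}\|G_{\delta_j}\|_2^2\|f_j\|_1^2\leq8C_1\|f_j\|_2^2\int_0^TK(t)^2\,\diff t .
\]
Each $t$ lies in at most two of the sets $I_j\cup I_{j+1}$. This bounds the second component.

For the first component, let $h_j:=k_{\delta_j}*f_j$, and let $E_i:=\{t>0\,|\,2^{-i-1}T<|t-T|\leq2^{-i}T\}$ for $i\in\mathbb Z$. We claim that
\begin{equation}\label{offdiag}
\|h_j\|_{L^2(E_i)}^2\leq8C_12^{-|i-j|}\|f_j\|_2^2 .
\end{equation}
For $i\geq j$, this holds because $E_i$ has length at most $2^{-i}T$ and $\|h_j\|_\infty^2\leq C_1\delta_j^{-1}\|f_j\|_2^2$. Let $i<j$. The function $h_j$ vanishes on $(0,t_j]$, and every $t\in E_i$ with $t>t_j$ satisfies $t>T+2^{-i-1}T$. By Minkowski's inequality and Lemma \ref{impulse} (iii),
\[
\|h_j\|_{L^2(E_i)}^2\leq\|f_j\|_1^2\int_{2^{-i-1}T}^\infty k_{\delta_j}(s)^2\,\diff s\leq C_12^{i-j}\|f_j\|_2^2 .
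\]
This proves \eqref{offdiag}. Young's convolution inequality on $\ell^2(\mathbb Z)$ now gives
\[
\Big\|\sum_jh_j\Big\|_2^2\leq8C_1\sum_i\Big(\sum_j2^{-|i-j|/2}\|f_j\|_2\Big)^2\leq8C_1\Big(\sum_{i\in\mathbb Z}2^{-|i|/2}\Big)^2\|f\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{expU}]
We use the method of mixtures for self-normalized martingales (cf.\ \cite{PeKlLa04}). Put $\Lambda:=4C_6\sup_x|\sigma(x)|^2$. Fix an orthonormal basis of $\bU^n$, and let $\Xi_m\in\bR^m$ consist of the first $m$ coordinates of $U-U^0$. By \eqref{U}, $\Xi_m$ is the terminal value of a continuous martingale starting from zero. Let $V_m$ be its terminal quadratic covariation matrix. Lemma \ref{Bessel} and \eqref{trace} give
\[
0\leq V_m\leq\Lambda I,\qquad\mathrm{tr}\,V_m\leq\tfrac18\|U\|_\bU^2\qquad\text{a.s.}
\]
For every $x\in\bR^m$, we have $\bE[\exp(\langle x,\Xi_m\rangle-\frac12\langle V_mx,x\rangle)]\leq1$. Integrating in $x$ against the centred Gaussian measure with covariance $\Lambda^{-1}I$, we get
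\[
\bE\Big[\det(I+\Lambda^{-1}V_m)^{-1/2}\exp\Big(\frac12\big\langle(\Lambda I+V_m)^{-1}\Xi_m,\Xi_m\big\rangle\Big)\Big]\leq1 .
\]
Now $\det(I+\Lambda^{-1}V_m)\leq\exp(\Lambda^{-1}\mathrm{tr}\,V_m)$ and $(\Lambda I+V_m)^{-1}\geq(2\Lambda)^{-1}I$. By Fatou's lemma as $m\to\infty$,
\[
\bE\Big[\exp\Big(\frac{\|U-U^0\|_\bU^2}{4\Lambda}-\frac{\|U\|_\bU^2}{16\Lambda}\Big)\Big]\leq1 .
\]
Since $\|U-U^0\|_\bU^2\geq\frac12\|U\|_\bU^2-\|U^0\|_\bU^2$, this gives \eqref{expU} for $a=a_0:=1/(16\Lambda)$. Smaller values of $a$ follow by Jensen's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaWaYu19}
J.\ Bao, F.-Y.\ Wang, and C.\ Yuan, Asymptotic log-Harnack inequality and applications for stochastic systems of infinite memory, {\it Stochastic Process.\ Appl.}, 129(11), 4576--4596, 2019.

\bibitem{BiBoCaFr25}
L.A.\ Bianchi, S.\ Bonaccorsi, O.\ Ca\~nadas, and M.\ Friesen, Limit theorems for stochastic Volterra processes, {\it preprint}, arXiv:2509.08466, 2025.

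\bibitem{BuKuSc20}
O.\ Butkovsky, A.\ Kulik, and M.\ Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, {\it Ann.\ Appl.\ Probab.}, 30(1), 1--39, 2020.

\bibitem{CaCo98}
P.\ Carmona and L.\ Coutin, Fractional Brownian motion and the Markov property, {\it Electron.\ Commun.\ Probab.}, 3, 95--107, 1998.

\bibitem{PeKlLa04}
V.H.\ de la Pe\~na, M.J.\ Klass, and T.L.\ Lai, Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws, {\it Ann.\ Probab.}, 32(3), 1902--1933, 2004.

\bibitem{EsReSc09}
A.\ Es-Sarhir, M.-K.\ von Renesse, and M.\ Scheutzow, Harnack inequality for functional SDEs with bounded memory, {\it Electron.\ Commun.\ Probab.}, 14, 560--565, 2009.

\bibitem{Fa13}
X.\ Fan, A study of a class of stochastic Volterra equations driven by fractional Brownian motion, arXiv:1302.5868, 2013.

\bibitem{GeSi95}
F.\ Gesztesy and B.\ Simon, Rank one perturbations at infinite coupling, {\it J.\ Funct.\ Anal.}, 128, 245--252, 1995.

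\bibitem{Hai05}
M.\ Hairer, Ergodicity of stochastic differential equations driven by fractional Brownian motion, {\it Ann.\ Probab.}, 33(2), 703--758, 2005.

\bibitem{HaMa06}
M.\ Hairer and J.C.\ Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, {\it Ann.\ Math.}, 164, 993--1032, 2006.

\bibitem{Ha24}
Y.\ Hamaguchi, Markovian lifting and asymptotic log-Harnack inequality for stochastic Volterra integral equations, {\it Stochastic Process.\ Appl.}, 178, 104482, 2024; arXiv:2304.06683.

\bibitem{Ha26}
Y.\ Hamaguchi, Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations, {\it preprint}, arXiv:2603.03268, 2026.

\bibitem{LiWaZh26}
Q.\ Li, F.-Y.\ Wang, and T.\ Zhang, Asymptotic log-Harnack inequality for degenerate SPDEs with reflection, {\it preprint}, arXiv:2603.02774, 2026.

\bibitem{SiSe90}
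N.C.\ Singer and W.P.\ Seering, Preshaping command inputs to reduce system vibration, {\it J.\ Dyn.\ Syst.\ Meas.\ Control}, 112(1), 76--82, 1990.

\bibitem{Tr75}
R.\ Triggiani, On the stabilizability problem in Banach space, {\it J.\ Math.\ Anal.\ Appl.}, 52(3), 383--403, 1975.

\bibitem{Wa97}
F.-Y.\ Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, {\it Probab.\ Theory Related Fields}, 109, 417--424, 1997.

\bibitem{Wa11}
F.-Y.\ Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, {\it Ann.\ Probab.}, 39(4), 1449--1467, 2011.

\bibitem{WaYu11}
F.-Y.\ Wang and C.\ Yuan, Harnack inequalities for functional SDEs with multiplicative noise and applications, {\it Stochastic Process.\ Appl.}, 121(11), 2692--2710, 2011.

\bibitem{Xu11}
L.\ Xu, A modified log-Harnack inequality and asymptotically strong Feller property, {\it J.\ Evol.\ Equ.}, 11, 925--942, 2011.

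\end{thebibliography}
\end{document}
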